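# Exact Tail Exponents for Probabilistic Recurrence Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A probabilistic recurrence relation (PRR) models the running time of a randomized recursive algorithm. Sun, Fu, Chatterjee and Goharshady (CAV 2023) derive exponential upper tail bounds for PRRs automatically. Their bounds come without lower bounds, and for QuickSort they lose a factor $\log\log n$ in the exponent.

We determine the tail itself. For PRRs with piecewise uniform splits and polynomially growing preprocessing time, one closed formula gives the logarithm of the tail probability. It holds from the first large deviations up to the worst case, and its parameters can be read off the program. Even for QuickSort, matching bounds were known only for deviations of order at most $n\log n$. We also classify the tails for polylogarithmic preprocessing time, and give the optimal form of the general tail theorem of Sun et al.

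## 1 Introduction

A PRR keeps only the information about a randomized algorithm that determines its cost: the work done in one call, and the random sizes passed to the recursive calls. Tail bound analysis asks how likely the total cost is to exceed a time limit.

There are three main approaches. Karp's method [11] is general and easy to apply, but often far from tight. Custom analyses give sharp results for single algorithms, such as QuickSort [13, 5] and QuickSelect [7]. Sun et al. [17] synthesize exponential supermartingales, which improves on Karp's bounds automatically. They identify the automatic derivation of *tight* bounds for a wide class of PRRs as the central problem.

This paper makes the following contributions.

- **The tail over the whole range (Theorem 2).** Suppose a call of size $m$ costs about $m^a\ln^b m$, and passes on each size close to $m$ with probability about $\rho/m$. Let $k$ be the least number of calls whose costs can add up to $y$. We prove that the mean is exceeded by $y$ with probability
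$$\frac{\rho^k\,(n-k)!}{n!}\;\exp\Big(k\,G\big(\tfrac{a k\ln k}{n}\big)+o(k)\Big),\qquad G(w):=-\int_0^1\ln(1-e^{-wu})\,du .$$
The error is uniform in the input size $n$, and is smaller than the exponent by a factor $o(1/\ln k)$.
- **A classification (Section 4).** For every uniform PRR, in the sense of Section 2, we obtain matching upper and lower bounds on the tail exponent from the syntax alone.
- **The optimal general bound (Theorem 1).** Under the difference-boundedness hypotheses of [17, Theorem 3], we replace the exponent given there by a larger one that is attained.

The classification does not cover the whole language of [17]. In particular, it omits general discrete size distributions. For polylogarithmic costs with divide-and-conquer, the exponent is determined only up to a constant factor. If two branches have different costs with the same leading term, the error $o(k)$ becomes $O(k)$.

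## 2 Preliminaries

The letters $K$ and $c$ denote positive constants that may change from line to line. They depend only on the PRR and on parameters declared fixed. We write $D(p\|q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}$.

### 2.1 Probabilistic Recurrence Relations

A PRR has a threshold $c_p\ge1$. A call of size $m<c_p$ costs nothing. A call of size $m\ge c_p$ draws a *toll* (preprocessing time) $S\ge0$ and integer sizes $m\ge h_1\ge h_2\ge0$, from a joint law depending only on $m$. Its cost is
$$C(m)=S+C'(h_1)+C''(h_2),\tag{1}$$
where the two subcalls are conditionally independent. A single recursive call is encoded by $h_2=0$. We assume almost sure termination and finite means, and put
$$\mu(m):=\mathbb E\,C(m),\qquad \xi_m:=S+\mu(h_1)+\mu(h_2)-\mu(m).$$
Thus $\mathbb E\,\xi_m=0$. The PRR is *conservative* if $h_1+h_2=m-1$ always.

**Uniform PRRs.** A uniform PRR chooses one of finitely many branches, with constant probabilities $\pi_j>0$. Branch $j$ does the following.

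- It samples $v\in\{0,\dots,m-1\}$ with $\Pr[v=i]=\varphi_j(i/m)/m+O(m^{-2})$, where $\varphi_j$ is a step density on $[0,1]$. For $i$ within bounded distance of $m$ times an interior breakpoint, only the bound $O(1/m)$ is required.
- It pays a toll $s_j(m)\ge0$ that is a polynomial in $m$, $1/m$ and $\ln m$.
- It calls $p(v)$, or $p(m-1-v)$, or both.

The *boundary weight* $\rho_j$ is $\pi_j\varphi_j(1)$, $\pi_j\varphi_j(0)$, or their sum, respectively. Let $s(m)\sim\gamma m^a\ln^b m$ be the eventually largest toll. We require that $a\ge0$ and that some branch with toll $s$ has $\rho_j>0$. We write $(U_1,U_2)$ for the limit in law of $(h_1/m,h_2/m)$.

The distributions `uniform` and `muniform` of [17] have densities $1$ and $2\cdot\mathbf 1_{[1/2,1]}$.

**Example 1 (QuickSelect).** The toll is $m$, the size $v$ is drawn from `muniform`, and the call is $p(v)$. The bound of [17] on $\Pr[C(n)\ge\alpha n]$ is $\exp(2\alpha-\alpha\ln\alpha)$. For $\alpha\to\infty$ with $\alpha\ln\alpha=o(n)$, we obtain
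$$\Pr[C(n)\ge\alpha n]=\exp\big(-\alpha(\ln\alpha+\ln\ln\alpha-1-\ln2+o(1))\big).$$

**Example 2 (QuickSort).** The toll is $m$, the size $v$ is drawn from `uniform`, and both calls are made. The bound of [17] on $\Pr[C(n)\ge\alpha n\ln n]$ is $\exp((4-\alpha)\ln n)$. For fixed $\alpha>2$, we obtain
$$\Pr[C(n)\ge\alpha n\ln n]=\exp\Big(-(\alpha-2)\ln n\,\big(\ln\ln n+\ln\ln\ln n+\ln\tfrac{\alpha-2}{2}-1+o(1)\big)\Big).$$
At the other end of the range, for fixed $0<\alpha<\frac12$,
$$\Pr[C(n)\ge\alpha n^2]=e^{o(n)}\,\frac{2^k(n-k)!}{n!},\qquad k=\big\lfloor n(1-\sqrt{1-2\alpha})\big\rfloor .$$

## 3 Exponential Tail Bounds and Matching Lower Bounds

The starting point is the following proof rule.

**Fact 1** ([17, Theorem 2]). *Let $t\ge0$ and $f\ge0$ satisfy $\mathbb E\,e^{t(S+f(h_1)+f(h_2))}\le e^{tf(m)}$ for all $c_p\le m\le n$. Then $\mathbb E\,e^{tC(n)}\le e^{tf(n)}$.*

### 3.1 Difference-Bounded PRRs

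With $s(m)=\mathbb E\,S>0$ and constants $M_\pm>0$, the hypotheses of [17, Theorem 3] are:

- **(A1)** $-M_-s(m)\le\xi_m\le M_+s(m)$.
- **(A2)** $s$ is non-decreasing.

The conclusion there is
$$\Pr[C(n)\ge\alpha\mu(n)]\le\exp\Big(-\frac{2(\alpha-1)^2}{\alpha(M_-+M_+)^2}\cdot\frac{\mu(n)}{s(n)}\Big).\tag{2}$$

**Theorem 1.** *Assume (A1), (A2) and $S=s(m)$. Let $\alpha>1$ and $x:=1-1/\alpha\le M_+$. Then*
$$\Pr[C(n)\ge\alpha\mu(n)]\le\exp\Big(-\alpha\,D\Big(\frac{M_-+x}{M_-+M_+}\,\Big\|\,\frac{M_-}{M_-+M_+}\Big)\frac{\mu(n)}{s(n)}\Big).$$
*For $x>M_+$ the probability is $0$. For all rational $M_-$ and $M_+\le1$, some PRR attains this exponent up to a factor $1+o(1)$ as $n\to\infty$, for every $x<M_+$.*

*Proof.* Let
$$\psi(\lambda)=\ln\frac{M_+e^{-\lambda M_-}+M_-e^{\lambda M_+}}{M_-+M_+}.$$
By convexity of the exponential, $\mathbb E\,e^{\lambda\xi_m/s(m)}\le e^{\psi(\lambda)}$. Take $\lambda>0$ with $\psi(\lambda)<\lambda$, and set
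$$t=\frac{\lambda-\psi(\lambda)}{s(n)},\qquad f=\frac{\lambda}{\lambda-\psi(\lambda)}\,\mu .$$
With $u=s(m)/s(n)\le1$,
$$t\big(S+f(h_1)+f(h_2)-f(m)\big)=\lambda u\,\xi_m/s(m)-u\psi(\lambda).$$
Since $\psi(\lambda u)\le u\psi(\lambda)$, Fact 1 applies. Markov's inequality gives the bound $\exp(-\alpha(\lambda x-\psi(\lambda))\mu(n)/s(n))$. Every $\lambda>0$ with $\lambda x>\psi(\lambda)$ is admissible. The supremum of $\lambda x-\psi(\lambda)$ is the stated divergence, or $\infty$ if $x>M_+$.

For attainment, let $N$ be a common denominator of $M_\pm$, and let $c_p=1$. At sizes $m\ge N(1+M_-)$, pay $1$ and decrease the size by $N(1-M_+)$ with probability $M_-/(M_-+M_+)$, and by $N(1+M_-)$ otherwise. At smaller sizes, pay $\min(m/N,1)$ and move to $(m-N)_+$. Then $\mu(m)=m/N$, and (A1) and (A2) hold. Up to $O(1)$, $C(n)$ is the passage time of a two-step random walk, so Cramér's theorem [4] gives the claim. ∎

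Pinsker's inequality $D(p\|q)>2(p-q)^2$ for $p\ne q$ shows that Theorem 1 is strictly stronger than (2).

**Remark 1.** The proof of (2) in [17] also treats $S$ as deterministic, and some such condition is necessary. Let $c_p=12$, and let size $12$ pay $12$ and stop. A size $m>12$ pays $m$ and stops with probability $11/(m-1)$. Otherwise it pays $0$ or $2$ with equal probability and calls $m-1$. Then $\mu(m)=m$, $\mathbb E\,S=12$ and $M_\pm=1/12$, so (2) would give $\Pr[C(n)\ge3n/2]\le e^{-n}$. However, $\Pr[C(n)=2n-12]\ge2^{-n}/\binom{n-1}{11}$.

### 3.2 The Tail over the Whole Range

The example in Theorem 1 with $M_+=1$ shows that (A1) and (A2) cannot yield an exponent superlinear in $\alpha$. The missing information is the probability of a very unbalanced split. We use the following conditions.

- **(B1)** Always $h_1+h_2\le m-1$ and $S\le s(m)$. Here $s$ is positive and non-decreasing, and $s(m)-s(m-1)\sim a\,s(m)/m$ for a constant $a>\frac12$.
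- **(B2)** There are $0<\rho_-\le\rho_+$ and $\eta>0$ such that, as $m\to\infty$ with $d\ge1$ and $d/m\to0$,
$$\begin{aligned}\Pr[h_1=m-d]&=O(1/m),\\ \Pr[h_1=m-d,\ S=s(m)]&\ge(\rho_--o(1))/m,\\ \Pr[h_1=m-d,\ S>(1-\eta)s(m)]&\le(\rho_++o(1))/m .\end{aligned}$$
- **(B3)** There are $\delta\in(\frac12,\min(a,1))$ and numbers $\lambda_n$, equal to $0$ unless the PRR is conservative, such that for all $m\le n$
$$|\mu(m)-\lambda_n(m+1)|\le K\,V(m),\qquad V(m):=s(n)\Big(\frac{m+1}{n+1}\Big)^{\delta}.$$

Condition (B3) holds whenever $\mu=O(s)$. Proposition 1 below shows that all three conditions hold for every uniform PRR with $a\ge1$. Define
$$T(n,k):=\sum_{i=0}^{k-1}s(n-i),\qquad L_\rho(n,k):=\ln\frac{\rho^k(n-k)!}{n!}+k\,G\Big(\frac{ak\ln k}{n}\Big).$$
By induction, (B1) implies $C(n)\le T(n,n)$.

**Theorem 2 (main theorem).** *Assume (B1)–(B3). There is a constant $K_0$ with the following property. Let $y>0$ satisfy $\mu(n)+y\le T(n,n)-K_0$, and let $k$ be least with $T(n,k)\ge y$. Then, as $k\to\infty$, uniformly in $n$ and $y$,*
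$$L_{\rho_-}(n,k)-o(k)\ \le\ \ln\Pr[C(n)\ge\mu(n)+y]\ \le\ L_{\rho_+}(n,k)+o(k).$$

*Proof sketch.* The likeliest way to exceed the mean by $y$ is a chain of about $k$ very unbalanced calls. The chain visits the sizes $m$ as if independently, with odds $\rho/m$. Exponential tilting by $t$ changes these odds to $z_m=\rho e^{ts(m)}/m$.

For the upper bound, we use a certificate in the style of Fact 1 with exponent $\sum_{i\le m}\ln(1+z_i)$. We add a small quadratic term that makes all other splits negligible. For the lower bound, we sample the chain from the tilted odds, and show that the calls hanging off it cost close to their means. Both bounds lead to the same sum, which evaluates to $L_\rho$. The full proof is in Appendix A. ∎

**Corollary 1.** *Under the assumptions of Theorem 2, $-\ln\Pr[C(n)\ge\mu(n)+y]\sim k\ln k$ over the whole range. If $\rho_-=\rho_+=\rho$, $x\to\infty$ and $x\ln x=o(n)$, then*
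$$\ln\Pr[C(n)\ge\mu(n)+x\,s(n)]=-x\Big(\ln x+\ln\ln x+\ln\frac a\rho-1+o(1)\Big).\tag{3}$$
*Any limit in law of $(C(n)-\mu(n))/s(n)$ has the same tail expansion.*

The argument also applies to the span of a parallel algorithm.

**Corollary 2.** *Replace the sum of the two subcall costs in (1) by their maximum, and assume only (B1) and (B2). Then Theorem 2 and Corollary 1 hold with $\mu(n)$ replaced by $0$.*

## 4 An Algorithmic Approach

For a uniform PRR, no search over templates is needed. The following steps determine the tail.

1. Compare the tolls to find $s(m)\sim\gamma m^a\ln^b m$.
2. Sum the weights $\rho_j$ over the branches with toll $s$ to get $\rho_-$. Sum them over the branches with the same leading term as $s$ to get $\rho_+$.
3. Compute the total probability $q$ of the branches with two calls.
4. If $a\ge1$, apply Theorem 2. If $a=0$, apply Theorem 3 below.

Since $a$ is an integer, the last step covers all cases.

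**Proposition 1.** *A uniform PRR with $a\ge1$ satisfies (B1)–(B3), with $\rho_\pm$ as above, after $s$ is changed at finitely many points. If $a>1$ or $q<1$, then $\mu=O(s)$. Otherwise*
$$\mu(n)=\frac{\bar\gamma\,n\ln^{b+1}n}{(b+1)H}+O(s(n)),$$
*where $\mathbb E\,S\sim\bar\gamma m\ln^b m$ and $H=-\mathbb E[U_1\ln U_1+U_2\ln U_2]$.*

**Theorem 3.** *Consider a uniform PRR with $a=0$.*

1. *Let $q=0$ and $\gamma_j=\lim s_j(m)/\ln^b m$. For $u\ge0$, define $\zeta(u)\ge0$ by $\sum_j\pi_je^{u\gamma_j}\,\mathbb E[U_1^{\zeta(u)}\mid\text{branch }j]=1$. Put $\Lambda(\theta)=\int_0^1\zeta(\theta x^b)\,dx$ and $I(\alpha)=\sup_{\theta\ge0}(\alpha\theta-\Lambda(\theta))$. For every $\alpha>\Lambda'(0)$,*
$$\ln\Pr[C(n)\ge\alpha\ln^{b+1}n]=-(I(\alpha)+o(1))\ln n .$$
*Moreover, $I(\alpha)\sim(\alpha/\gamma)\ln\alpha$ as $\alpha\to\infty$.*
2. *Let $0<q<1$, and let $\beta\in(0,1)$ solve $\mathbb E[U_1^\beta+U_2^\beta]=1$. For all large $\alpha$ and $n\ge n_0(\alpha)$,*
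$$-\ln\Pr[C(n)\ge\alpha n^\beta]=\Theta\big(\alpha^{1/(1-\beta)}\big).$$
3. *Let $q=1$. If $b=0$, then $C(n)\le Kn$ always. If $b\ge1$, then for all large $\alpha$ and $n\ge n_0(\alpha)$,*
$$-\ln\Pr[C(n)\ge\alpha n]=\Theta\big(\alpha n/\ln^{b-1}n\big).$$

*The constants in $\Theta$ depend only on the PRR.*

Both results are proved in Appendix B.

## 5 Results on the Benchmarks

Nine of the twelve benchmarks defined in [17, Appendix B] are uniform PRRs. The table applies Section 4 to them by hand, with
$$E_\rho(x):=x(\ln x+\ln\ln x-1-\ln\rho).$$

| Benchmark | Time limit | Exponent in [17] | True value of $-\ln\Pr$ |
|---|---|---|---|
| QuickSort | $\alpha n\ln n$ | $(\alpha-4)\ln n$ | $E_2((\alpha-2)\ln n)+o(\ln n)$ |
| MC3 | $\alpha n\ln^2n$ | $\alpha\ln\alpha-\alpha$ | $E_2(\alpha\ln n)+o(\ln n)$ |
| QuickSelect | $\alpha n$ | $\alpha\ln\alpha-2\alpha$ | $E_2(\alpha)+o(\alpha)$ |
| L1Diameter | $\alpha n$ | $\alpha\ln\alpha-\alpha$ | $E_1(\alpha)+o(\alpha)$ |
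| L2Diameter | $\alpha n\ln n$ | $\alpha\ln\alpha-\alpha$ | $E_1(\alpha)+o(\alpha)$ |
| MC4 | $\alpha n$ | $\alpha\ln\alpha-2\alpha$ | $E_1(\alpha)+o(\alpha)$ |
| RandSearch | $\alpha\ln n$ | $(\alpha\ln\alpha-2\alpha)\ln n$ | $(\alpha\ln\alpha-(1+\ln2)\alpha+O(1))\ln n$ |
| MC1 | $\alpha\ln n$ | $(\alpha\ln\alpha-\alpha)\ln n$ | $(\alpha\ln\alpha-\alpha+1+o(1))\ln n$ |
| MC2 | $\alpha\ln^2n$ | $(\alpha\ln\alpha-\alpha)\ln n$ | $(E_1(\alpha)+o(\alpha))\ln n$ |

In the first two rows, $\alpha>2$ is fixed and $n\to\infty$. In the next four, $\alpha\to\infty$ with $\alpha\ln\alpha=o(n)$. In the last three, first $n\to\infty$ and then $\alpha\to\infty$.

Channel and Rdwalk are two-step walks with $M_+=1$, so Theorem 1 gives their exact exponents. The entries for these two in [17, Table 1] are too strong for large $\alpha$: repeating the first call already has probability at least $2^{-\lceil\alpha n\rceil}$. The last benchmark, Rdadder, never costs more than $2n$.

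## 6 Related Work

***Karp's Cookbook.*** Karp [11] bounds tails from information about expectations. His method was extended by Chaudhuri and Dubhashi [3] and, for work and span, by Tassarotti [18]. Sun et al. [17] is the closest general work, and our upper bounds use its supermartingale principle. Theorem 1 substitutes Hoeffding's relative-entropy bound [8] for its quadratic relaxation. The mean estimates in Appendix B are in the spirit of Roura's master theorems [16].

***Custom Analysis.*** Consider a deviation $xn$ of QuickSort. McDiarmid and Hayward [13] found the exponent $x(\ln x+O(\ln\ln\ln n))$ for $1<x\le\mu(n)/n$. Building on Janson [10], Fill and Hung [5] obtained $x\ln x+x\ln\ln x+O(x)$ for $x$ up to about $\ln n/(2\ln\ln n)$. They also proved an upper bound on the QuickSort tail with more terms than (3), and two-sided estimates for the limiting moment generating function. Theorem 2 gives matching bounds for all $x\to\infty$, up to the worst case. For the limit law, (3) confirms the three leading terms predicted by Knessl and Szpankowski [12], where the lower bound stated in [5] has two.

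Grübel [7] treats QuickSelect. For QuickSelect with a worst-case rank, Płecha [14] recently found the exponent $x\ln x+O(x\ln\ln x)$ for the limit law. That cost is the maximum version of the QuickSort recurrence, so Corollary 2 sharpens the exponent to $E_2(x)+o(x)$.

***Limit Laws.*** Tails of order $e^{-\Theta(x\ln x)}$ are known for perpetuities [6, 9] and for fixed points of smoothing transforms [1]. These results concern limit distributions rather than finite $n$. For one uniform call with a linear toll, the limit is the Dickman law, and (3) agrees with de Bruijn's expansion [2]. In that case the visited sizes are exactly independent, by Rényi's theorem on records [15]. This is the model behind our proof.

## Appendix A. Details in Section 3

### A.1 Small Calls

**Lemma 1.** *Suppose $h_1<m$ always, and let $V\ge0$ be non-decreasing. Fix $K>0$ and $\eta_1\in(0,1)$. Suppose each $m\le n$ satisfies one of the following:*

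- *(i) $|C(m)-\mu(m)|\le KV(m)$;*
- *(ii) $|\xi_m|\le KV(m)$ and $\mathbb E[V(h_1)^2+V(h_2)^2]\le(1-\eta_1)V(m)^2$.*

*Put $K_1=(K+1)^2/\eta_1$. Then, for $m\le n$ and $|t|V(m)\le1/K_1$,*
$$\mathbb E\,e^{t(C(m)-\mu(m))}\le e^{K_1t^2V(m)^2}.$$
*In particular, $\operatorname{Var}C(m)\le2K_1V(m)^2$.*

*Proof.* We use induction on $m$ and the inequality $e^X\le1+X+X^2$ for $|X|\le1$. This inequality settles case (i) directly. In case (ii), put $u=|t|V(m)$ and
$$X=t\xi_m+K_1t^2\big(V(h_1)^2+V(h_2)^2-V(m)^2\big).$$
By induction it suffices to show $\mathbb E\,e^X\le1$. We have $|X|\le(K+1)u\le1$ and $\mathbb E\,X\le-\eta_1K_1u^2=-(K+1)^2u^2$, which proves it. Letting $t\to0$ gives the variance bound. ∎

Now assume (B1)–(B3). By (B1), $s$ is regularly varying with index $a$, so $s(m)\le KV(m)$ for $m\le n$. Put
$$Z(m):=C(m)-\lambda_n(m+1).$$
Either $\lambda_n=0$ or $(h_1+1)+(h_2+1)=m+1$, so $Z$ also satisfies (1). By (B3), $|\mathbb E\,Z(m)|\le KV(m)$, and hence $|\xi_m|\le KV(m)$.

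Let $x_i=(h_i+1)/(m+1)$. Then $x_1^{2\delta}+x_2^{2\delta}\le x_1^{2\delta-1}<1$. By (B2), for some $\varepsilon>0$ we have $\Pr[x_1>1-\varepsilon]\le\frac12$ for all large $m$. Hence there is $\eta_1>0$ with
$$\mathbb E[V(h_1)^2+V(h_2)^2]\le(1-\eta_1)V(m)^2\qquad(c_p\le m\le n).\tag{4}$$
So Lemma 1 applies, with constants independent of $n$.

Finally, (B3) at $m=0$ and $m=n$ gives $\mu(n)\le Ks(n)\sqrt n$.

### A.2 The Certificate

Given $\rho>0$ and $t>0$, we write
$$\theta:=ts(n),\qquad z_m:=\rho e^{ts(m)}/m,\qquad m_0:=n/\theta^2 .$$

**Lemma 2.** *Fix $\rho>\rho_+$ and $B$. If $\theta\to\infty$ and $\theta\le\ln^Bn$, then eventually*
$$\ln\mathbb E\,e^{t(C(n)-\mu(n))}\le\sum_{m_0/2<m\le n}\ln(1+z_m)+2\theta^8 .$$

*Proof.* Let $\mathcal M(m)=\mathbb E\,e^{tZ(m)}$, so that $\mathcal M(m)=\mathbb E[e^{tS}\mathcal M(h_1)\mathcal M(h_2)]$. For $m\le m_0$ we have $tV(m)\le K\theta^{1-2\delta}\to0$. Lemma 1 then gives
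$$\mathcal M(m)\le1+o(1)\qquad(m\le m_0).\tag{5}$$
Put $\sigma_i=\ln(1+z_i)$ for $i>m_0/2$, and $\sigma_i=0$ otherwise. Define
$$\Psi(m)=\exp\Big(\frac{\theta^8m^2}{n^2}+\sum_{i\le m}\sigma_i\Big).$$
We prove $\mathcal M(m)\le2\Psi(m)$ for $m\le n$ by induction. This suffices, since $C(n)-\mu(n)\le Z(n)+Ks(n)$.

By (5), we may assume $m>m_0$. Write $d=m-h_1$ and $d_0=m_0/\theta^2$.

*Steps with $d>d_0$.* Since $h_2\le\min(d,m-d)$,
$$m^2-h_1^2-h_2^2\ge dm\ge dm_0 .$$
Next, $\sigma_i\le\sigma_j+K/m_0$ whenever $i\le j\le n$. Indeed, let $i>m_0/2$. If $ts(i)\le2/a$, then $z_i\le K/m_0$. Otherwise $z$ increases from $i$ on, by (B1). Pairing each $i\le h_2$ with $h_1+i$ gives
$$\sum_{i\le h_2}\sigma_i-\sum_{h_1<j\le m}\sigma_j\le Kd/m_0 .$$
Using $\theta^8m_0/n^2=\theta^4/m_0$ and $d/m_0>\theta^{-2}$, we obtain
$$e^{tS}\mathcal M(h_1)\mathcal M(h_2)\le4\Psi(m)\exp\big(\theta-(\theta^4-K)d/m_0\big)=o(\Psi(m)).$$

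*Steps with $d\le d_0$.* Here $h_2<m_0$, so (5) applies to $h_2$. For $m-d_0\le j\le m$, we have $z_j/z_m\ge e^{-K\theta d_0/m_0}=1-o(1)$. Hence
$$\Psi(m-d)\le\Psi(m)(1+z')^{-d},\qquad z'=(1-o(1))z_m .$$
For every $\varepsilon>0$ there is $K_\varepsilon$ with $Ke^{(1-\eta)u}\le\varepsilon e^u+K_\varepsilon$ for all $u\ge0$. Since $\rho>\rho_+$, (B2) therefore gives a constant $\kappa<1$ with
$$\mathbb E[e^{tS};\,h_1=m-d]\le\kappa z_m+K/m .$$
Because $\sum_{d\ge1}(1+z')^{-d}=1/z'$, these steps contribute at most
$$(2+o(1))\,\Psi(m)\Big(\frac{\kappa z_m}{z'}+\frac{Kd_0}{m}\Big)=(2\kappa+o(1))\Psi(m).$$

All error terms are uniform in $m$. The two contributions add up to less than $2\Psi(m)$. ∎

### A.3 Evaluating the Sum

Put $\ell=\ln k$, $w=ak\ell/n$, and $J=\{m: n(1-\ell^{-1/2})\le m<n\}$.

**Lemma 3.** *Fix $\rho>0$, and let $k\to\infty$ with $w$ bounded. For $\omega\in[w/2,2w]$, choose $t$ so that $z_n=e^\omega-1$. Then, uniformly in $\omega$, we have $\theta\sim\ell$ and*
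$$\sum_{m\in J}\frac{z_m}{1+z_m}\sim\frac{k\omega}{w},\qquad\sum_{m_0/2<m\le n,\ m\notin J}\ln(1+z_m)=o(k).\tag{6}$$
*If also $\omega\sim w$, then*
$$\sum_{m\in J}\ln(1+z_m)-tT(n,k)=L_\rho(n,k)+o(k).\tag{7}$$

*Proof.* We have $\theta=\ln(nz_n/\rho)=\ln(k\ell)+O(1)$. By (B1), for $n-i\in J$,
$$ts(n-i)=\theta-(1+o(1))\frac{wi}{k},\qquad z_{n-i}=z_ne^{-(1+o(1))wi/k}.\tag{8}$$
The values $wi/k$ have spacing $w/k\to0$, and extend to about $a\sqrt\ell\to\infty$. Let $F(z)$ be $z/(1+z)$ or $\ln(1+z)$. Then $F$ is increasing, and comparable to $z$ on bounded intervals. Comparing the sum with an integral and substituting $e^u-1=z_ne^{-x}$ gives
$$\sum_{m\in J}F(z_m)\sim\frac kw\int_0^\infty F(z_ne^{-x})\,dx=\frac kw\int_0^\omega\frac{F(e^u-1)}{1-e^{-u}}\,du .$$
The first choice of $F$ proves the first part of (6).

For $m_0/2<m<\min J$, we have $z_m\le2\theta^2z_ne^{-c\sqrt\ell}$. Since $nz_n=O(k\ell)$, these terms sum to $o(k)$. The term $m=n$ is $O(1)$. This proves the second part of (6).

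Now let $\omega\sim w$. Since $k=O(n/\ell)$, (8) applies to all $1\le i<k$. Thus
$$tT(n,k)=\theta k-wk/2+o(k),\qquad\theta=\ln(n/\rho)+\ln(e^w-1)+o(1).$$
The left side of (7) is therefore
$$k\ln\frac\rho n+k\Big[\frac w2-\ln(e^w-1)+\frac1w\int_0^w\frac{u\,du}{1-e^{-u}}\Big]+o(k).$$
Write $\frac{u}{1-e^{-u}}=u+\frac{u}{e^u-1}$ and integrate by parts. The bracket becomes $-\frac1w\int_0^w\ln(1-e^{-u})\,du=G(w)$. Finally, $\ln\frac{(n-k)!}{n!}=-k\ln n+o(k)$. ∎

### A.4 Full Proof of Theorem 2

Choose $m_1\ge c_p$ such that $\Pr[h_1=m-1,\ S=s(m)]>0$ for all $m>m_1$, and put $K_0=T(m_1,m_1)$.

We have $L_\rho-L_{\rho'}=k\ln(\rho/\rho')$. It therefore suffices to prove the upper bound with $L_\rho$ for each fixed $\rho>\rho_+$, and the lower bound for each fixed $0<\rho<\rho_-$. We argue along an arbitrary sequence with $k\to\infty$. Passing to a subsequence, we may assume that $w$ is bounded or that $w\to\infty$.

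**Case I: $w$ is bounded.**

*Upper bound.* Take $\omega=w$ in Lemma 3. Since $y\ge T(n,k)-s(n)$, Markov's inequality, Lemma 2, (6) and (7) give the bound $L_\rho+o(k)$.

*Lower bound.* Let $A\subseteq J$ contain each $m$ independently with probability $z_m/(1+z_m)$, and put $Y(A)=\sum_{m\in A}s(m)$. By (6), $\mathbb E\,Y\sim s(n)k\omega/w$. Also $T(n,k)\sim ks(n)$. By continuity, we can choose $\omega\sim w$ with
$$\mathbb E\,Y=T(n,k)+2k^{2/3}s(n).$$
Call $A$ *good* if $1\le|A|\le2k$ and $|Y(A)-\mathbb E\,Y|\le k^{2/3}s(n)$. We have $\mathbb E|A|\sim k$, $\operatorname{Var}|A|=O(k)$ and $\operatorname{Var}Y=O(ks(n)^2)$. So $A$ is good with probability at least $\frac12$.

For every set $A$,
$$\prod_{m\in A}\frac\rho m=\Pr[A]\;e^{-tY(A)}\prod_{m\in J}(1+z_m).$$
Sum over the good sets, apply (7), and keep the best cardinality. This gives an $N\le2k$ with
$$\sum_{A\text{ good},\ |A|=N}\ \prod_{m\in A}\frac\rho m\ \ge\ e^{L_\rho(n,k)-o(k)}.\tag{9}$$

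For a good set $A=\{n_1>\dots>n_N\}$, put $n_0=n$. Let $\mathcal E_A$ be the event that, following first subcalls from the root, the call of size $n_{i-1}$ pays $s(n_{i-1})$ and has $h_1=n_i$, for $i=1,\dots,N$. These events are disjoint. All these sizes are $(1-o(1))n$, so (B2) gives $\Pr[\mathcal E_A]\ge\prod_{m\in A}\rho/m$.

Condition on these $N$ calls. They have paid at least $Y(A)\ge T(n,k)+k^{2/3}s(n)$. There remain $N+1$ independent calls, of sizes $r_i$ with $\sum_i(r_i+1)\le n+1$. By concavity and $\delta>\frac12$, the sum of their $Z$-values has mean at least
$$-K\sum_iV(r_i)\ge-Ks(n)(N+1)^{1-\delta}\ge-Ks(n)\sqrt k .$$
By Lemma 1, its variance is at most $K\sum_iV(r_i)^2\le Ks(n)^2$. Hence, with conditional probability at least $\frac12$,
$$C(n)-\mu(n)\ge Z(n)-Ks(n)\ge T(n,k)\ge y .$$
Together with (9), this proves the lower bound.

**Case II: $w\to\infty$.** Here $n/\ln n=o(k)$, and $0\le G(w)\le\pi^2/(6w)\to0$. Put $k_1=\min(k,\lfloor n-n/\ln^2n\rfloor)$ and $r=n-k_1$. Then
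$$L_\rho(n,k)=\sum_{r<m\le n}\ln\frac\rho m+o(k).\tag{10}$$

*Upper bound.* Choose $t$ with $z_r=1$. Then $ts(r)\sim\ln n$, and regular variation gives $\theta\le\ln^Bn$ for a constant $B$. Since $y\ge T(n,k_1)-s(n)$, Lemma 2 bounds the logarithm of the tail by
$$\sum_{r<m\le n}\ln\frac\rho m+\sum_{r<m\le n}\frac1{z_m}+\sum_{1\le m\le r}z_m+O(\theta^8).$$
For $m>r/2$, (B1) gives $\ln z_m-\ln z_{m-1}\ge c(\ln n)/n$. The terms with $m>r/2$ in the second and third sums therefore total $O(n/\ln n)$. The terms with $m\le r/2$ total at most $n^{2^{-a}+o(1)}$. Both quantities are $o(k)$.

*Lower bound.* We force consecutive calls to have $h_1=m-1$ and $S=s(m)$.

If $k=k_1$, we force $k'=k+\lceil n^{2/3}\rceil$ calls. They pay at least $T(n,k)+n^{2/3}s(n-k')$. This is at least $y+\mu(n)$, because $s(n-k')\ge s(n)/\ln^{O(1)}n$ and $\mu(n)\le Ks(n)\sqrt n$.

If $k>k_1$, we force all calls down to size $m_1$. They pay $T(n,n)-K_0\ge\mu(n)+y$.

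In both cases, (B2) and (10) show that the event has probability at least $e^{L_\rho-o(k)}$. ∎

### A.5 Proofs of the Corollaries

*Proof of Corollary 1.* We have $G(w)=1-\ln w+O(w)$ as $w\to0$. If $w$ is bounded, then $L_\rho=-k\ln(k\ln k)+O(k)$. If $w\to\infty$, then $L_\rho=-k\ln n+O(k)$ and $\ln n\sim\ln k$. This proves the first claim.

If $w\to0$, then
$$L_\rho=-k\big(\ln k+\ln\ln k+\ln(a/\rho)-1+o(1)\big).$$
For $y=xs(n)$ we have $k=x+O(1+x^2/n)$, so replacing $k$ by $x$ costs $o(x)$. This proves (3).

If $X_n=(C(n)-\mu(n))/s(n)$ converges in law to $X$, then
$$\limsup_n\Pr[X_n\ge x]\le\Pr[X\ge x]\le\liminf_n\Pr[X_n\ge x-1].$$
The last claim follows from the uniformity in Theorem 2. ∎

*Proof of Corollary 2.* Let $Z$ be the cost of the maximum recurrence. Take any $\delta\in(\frac12,\min(a,1))$. The bounds $S\le KV(m)$ and (4) do not use (B3), and (4) remains true with the exponent $2$ replaced by any $p\ge2$. Now
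$$\|Z(m)\|_p\le KV(m)+\big(\mathbb E[Z(h_1)^p+Z(h_2)^p]\big)^{1/p},\qquad(1-\eta_1)^{1/p}\le1-\eta_1/p .$$
Induction gives $\|Z(m)\|_p\le KpV(m)/\eta_1$. Summing the exponential series yields (5).

A maximum of costs is at most their sum, so $\mathcal M(m)\le\mathbb E[e^{tS}\mathcal M(h_1)\mathcal M(h_2)]$. The proof of Lemma 2 therefore applies unchanged. For the lower bounds, $Z(n)$ is at least the sum of the tolls along the forced chain, so the remaining calls can be ignored. ∎

## Appendix B. Details in Section 4

### B.1 Proof of Proposition 1

Make $s$ constant on a long enough initial segment. Then (B1) holds. For $d/m$ small, branch $j$ is chosen and has $h_1=m-d$ with probability $\rho_j/m+O(m^{-2})$, which gives (B2). We verify (B3) with $\delta=\frac34$.

Suppose $a>1$ or $q<1$. Then $\mathbb E[(h_1/m)^a+(h_2/m)^a]$ is less than $1$ for each $m$, and so is its limit. It is therefore at most $1-c$. Induction gives $\mu(m)\le Km^a\ln^b(m+2)$, and we take $\lambda_n=0$.

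Suppose $a=q=1$. Let $h^*$ equal $h_i$ with conditional probability $(h_i+1)/(m+1)$. The function $g(m)=\mu(m)/(m+1)$ satisfies
$$g(m)=\frac{\mathbb E\,S}{m+1}+\mathbb E\,g(h^*).$$
The variable $\ln\frac{m+1}{h^*+1}$ has mean $H+O(m^{-1/2})$, by a Riemann sum, and each of its moments is bounded in $m$. Put
$$F(m)=\frac{\bar\gamma\ln^{b+1}(m+1)}{(b+1)H},\qquad e=g-F .$$
The binomial expansion of $F(h^*)$ gives
$$e(m)-\mathbb E\,e(h^*)=\begin{cases}O(\ln^{b-1}(m+2))&\text{if }b\ge1,\\ O(m^{-1/2})&\text{if }b=0.\end{cases}$$
The chain $m\mapsto h^*$ at least halves its state with probability bounded below, namely by choosing $h_2$. It thus visits each dyadic interval $O(1)$ times in expectation. Summing the errors gives $e(m)=O(\ln^b(m+2))$, which is the stated formula for $\mu$.

With $\lambda_n=F(n)$, we conclude that
$$|\mu(m)-\lambda_n(m+1)|\le K(m+1)\ln^b(n+2)\Big(1+\ln\frac{n+1}{m+1}\Big)\le KV(m).\qquad∎$$

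### B.2 Proof of Theorem 3

In this proof, $\mathcal M(m)=\mathbb E\,e^{tC(m)}$.

**Part 1.** Fix $\theta>0$ and $0<\varepsilon<1$. Put $t=\theta/\ln^bn$ and
$$\Psi_\pm(m)=\exp\int_0^{\ln(m+1)}\big(\zeta(\theta(x/\ln n)^b)\pm\varepsilon\big)\,dx .$$
Let $u=\theta(\ln m/\ln n)^b\in[0,\theta]$. As $m\to\infty$, uniformly in $n\ge m$, we have $ts_j(m)=u\gamma_j+o(1)$. For each fixed $\varepsilon'>0$, on the event $h_1\ge\varepsilon'm$,
$$\Psi_\pm(h_1)/\Psi_\pm(m)=(1+o(1))(h_1/m)^{\zeta(u)\pm\varepsilon}.$$
The complementary event has probability $O(\varepsilon')$, and $\Psi_+$ is increasing. Taking $\varepsilon'$ small, the definition of $\zeta$ gives, for all $m$ beyond a constant,
$$\mathbb E[e^{tS}\Psi_+(h_1)]\le\Psi_+(m),\qquad\mathbb E[e^{tS}\Psi_-(h_1)]\ge\Psi_-(m).$$
Below that constant, $\mathcal M$ and $\Psi_\pm$ are bounded above and away from $0$, uniformly in $n$. Induction gives $c\Psi_-(n)\le\mathcal M(n)\le K\Psi_+(n)$. Hence
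$$\ln\mathcal M(n)=(\Lambda(\theta)+o(1))\ln n .$$

The function $\Lambda$ is convex, as a limit of convex functions. It is continuously differentiable by the implicit function theorem. In each branch, $\mathbb E\,U_1^\zeta=O(1/\zeta)$ as $\zeta\to\infty$, and this order is attained when $\rho_j>0$. Thus $\zeta(u)=\Theta(e^{\gamma u})$ and $\Lambda(\theta)=e^{(\gamma+o(1))\theta}$. This gives the asymptotics of $I$.

Markov's inequality gives the upper bound on the tail. The lower bound is the usual Gärtner–Ellis argument [4]. Under the law tilted by $e^{tC(n)}$, the ratio $C(n)/\ln^{b+1}n$ tends to $\Lambda'(\theta)$ in probability. So if $\Lambda'(\theta)>\alpha$, the tail is at least $n^{-(\theta\Lambda'(\theta)-\Lambda(\theta))-o(1)}$. Let $\theta$ decrease to the largest root of $\Lambda'(\theta)=\alpha$.

**Part 2.** *The mean.* For fixed $p>0$, a Riemann sum gives
$$\mathbb E[h_1^p+h_2^p]=m^p\big(\mathbb E[U_1^p+U_2^p]+O(1/m)\big).$$
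The limit $\mathbb E[U_1^p+U_2^p]$ exceeds $1$ for $p=\beta/2$, and is less than $1$ for $p=2\beta$.

For $f(m)=2m^\beta-m^{\beta/2}$ and large $m$, it follows that $f(m)-\mathbb E[f(h_1)+f(h_2)]\ge cm^{\beta/2}\ge S$. Hence $\mu\le Kf$.

Now let $f(m)=m^\beta+m^{\beta/2}$, set to $0$ below a constant beyond which $\mu>0$. The truncation changes $\mathbb E[f(h_1)+f(h_2)]$ by $O(1/m)$, so this expectation is at least $f(m)$ for large $m$. Hence $\mu\ge cf$.

Thus $\mu(m)=\Theta(m^\beta)$ for large $m$. Lemma 1 applies with $V(m)=m^\beta$, using (i) for bounded $m$. Fix a large $R$, put $m_0=n/R$, and let $n$ be large in terms of $R$. The constants below do not depend on $R$.

*Upper bound.* Take $t=c_1m_0^{-\beta}$, with $c_1$ so small that $\mathcal M(m)\le e$ for $m\le m_0$. For large $n$, we have $tS\le1$ at all sizes up to $n$. For constants $\varepsilon\in(0,1)$ and $A>0$, put $\Delta=\varepsilon m_0/2$ and
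$$f(m)=1+A(m-\Delta)_+/\Delta .$$
For $m>m_0$,
$$f(h_1)+f(h_2)-f(m)\le1-A\cdot\mathbf 1[h_1\le m-2\Delta],\qquad\Pr[h_1>m-2\Delta]\le K\varepsilon .$$
Choose $\varepsilon$ and $A$ with $e^2(K\varepsilon+e^{-A})\le1$. Induction gives $\mathcal M\le e^f$, so $\ln\mathcal M(n)\le KR$. The tail is therefore at most $\exp(KR-c_1\alpha R^\beta)$. Take $R$ to be a small constant times $\alpha^{1/(1-\beta)}$.

*Lower bound.* With probability at least $c$, a large call has $h_1+h_2=m-1$ and $h_2\ge cm$. Force this at every call of size greater than $m_0$. The remaining calls have sizes $r_i\in[cm_0,m_0]$ with $\sum_i(r_i+1)=n+1$, so there are $\Theta(R)$ of them. Hence $O(R)$ calls were forced, and the event has probability $e^{-O(R)}$.

The total cost of the remaining calls has mean at least $cRm_0^\beta$ and variance $O(Rm_0^{2\beta})$. By Chebyshev's inequality, it is at least $\frac c2R^{1-\beta}n^\beta$ with probability at least $\frac12$. Take $R$ to be a large constant times $\alpha^{1/(1-\beta)}$.

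**Part 3.** At most $n$ calls pay a toll, which settles the case $b=0$. Let $b\ge1$, and make $s$ a non-decreasing upper bound on the tolls by changing finitely many values.

*Upper bound.* Take $t=\varepsilon/\ln^{b-1}n$, with $\varepsilon$ so small that $u:=ts(m)\le\frac12\ln m$ for all $2\le m\le n$. For a constant $A\ge4$, put $f(m)=A(m+1-\sqrt{m+1})$. The PRR is conservative, so
$$f(m)-f(h_1)-f(h_2)=A\big(\sqrt{h_1+1}+\sqrt{h_2+1}-\sqrt{m+1}\big)\ge\tfrac A2\sqrt{h_2+1}.$$
Thus $t(S+f(h_1)+f(h_2)-f(m))$ is always at most $u$. It is at most $-u$ unless $\sqrt{h_2+1}<4s(m)/A$.

Let $P$ be the probability of this exception. For all $m$ beyond a constant independent of $A$,
$$P\le\frac{Ks(m)^2}{m}\le\frac1{1+\sqrt m}\le\frac1{1+e^u}.$$
For the remaining $m$, we have $P=0$ once $A$ is large. In both cases $Pe^u+(1-P)e^{-u}\le1$. By Fact 1 and $f(n)\le An$, the tail is at most $e^{-t(\alpha-A)n}$.

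*Lower bound.* Force $k=\lceil\alpha n/s(\lfloor n/2\rfloor)\rceil$ consecutive calls to have $h_1=m-1$ and toll $s(m)$. For large $n$ we have $k\le n/2$, so these calls pay at least $\alpha n$. The event has probability at least $(c/n)^k=\exp(-O(\alpha n/\ln^{b-1}n))$. ∎
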